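\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Eqrec}{\mathsf{Eq\_rec}}
\newcommand{\cast}{\mathsf{cast}}
\newcommand{\tbox}{\mathsf{box}}
\newcommand{\tunbox}{\mathsf{unbox}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\tout}{\mathsf{out}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\kind}{\operatorname{kind}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\red}{\mathrel{\rhd}}
\newcommand{\reds}{\mathrel{\rhd^{*}}}
\newcommand{\redo}{\mathrel{\rhd_{\mathsf o}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
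\newcommand{\up}{{\uparrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}

\title{The Boundary of Normalization in Type Theory\\
  with Proof-Irrelevant Propositional Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a cumulative hierarchy of universes, Werner's reduction rule for
  proof-irrelevant equality destroys normalization if and only if some
  product is impredicative.  For impredicative propositions, we find the
  exact universe level up to which the rule preserves strong normalization.
  We also determine the hierarchies in which conversion and type checking
  are decidable.  This sharpens the counterexample of Abel and Coquand and
  answers their three questions for type theories with untyped conversion
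  in the style of Werner.
\end{abstract}

\section*{Introduction}

Impredicativity is both necessary and sufficient for the loss of
normalization caused by \emph{Werner's rule} \cite{Wer08}
\[
  \Eqrec\;A\;P\;a\;b\;t\;e \;\red\; t \qquad\text{if } a\equiv b .
\]
The rule transports $t:P\,a$ to $P\,b$ as soon as the endpoints $a,b:A$ are
convertible, whatever the proof $e:a=_A b$ may be.  Abel and Coquand
\cite{AC20} obtained a diverging term from an impredicative universe $\Prop$
and the instance $A=\Prop$.  We show that any impredicative product can take
the place of theirs, and that all terms normalize if the theory is
predicative or the types $A$ are small enough.

We work with two cumulative hierarchies of sorts, $\Type_i$ and $\Prop_i$,
where both sorts of \emph{level} $i\in\mathbb N$ inhabit $\Type_{i+1}$.
A \emph{product rule} $\pi$ gives the sort $\pi(s_1,s_2)$ of $\Pi x{:}A.\,B$
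for $A:s_1$ and $B:s_2$.  It can be any computable monotone function such
that $\pi(s_1,s_2)$ lies in the hierarchy of $s_2$ and
\[
  \lev \pi(s_1,s_2)\;\le\;\max(\lev s_1,\lev s_2).
\]
The pair $(s_1,s_2)$ is \emph{impredicative} if this inequality is strict.
The \emph{threshold} of $\pi$ is the least level of $\pi(s_1,s_2)$ for an
impredicative pair.  If there is no such pair, the threshold is $\infty$ and
$\pi$ is \emph{predicative}.  More generally, $\pi$ is \emph{predicative on
data} if $\pi(s_1,s_2)=\Type_l$ implies that neither $s_1$ nor $s_2$ is a
$\Type_i$ with $i>l$.  The usual impredicative $\Prop$ has threshold $0$ and
is predicative on data.

Our theories have two more parameters.  The eliminator $\Eqrec$ is available
for $A:\Type_i$ with $i\le m$, where $m\in\mathbb N\cup\{\infty\}$; the
motive $P$ is never restricted.  And conversion may or may not include
\emph{proof irrelevance}, the identification of all proofs.

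\begin{theorem}
  Let $k$ be the threshold of $\pi$.
  \begin{enumerate}
  \item If $m>k$, some well-typed terms have no normal form, and it is
    undecidable which ones do.  Without proof irrelevance, conversion and
    type checking are undecidable too.
  \item If $m\le k$ and $\pi$ is predicative on data, all well-typed terms,
    including proofs, are strongly normalizing.  Conversion and type
    checking are decidable.
  \item Assume proof irrelevance.  If $\pi$ is predicative on data, then for
    every $m$, reduction outside of proofs is strongly normalizing on
    well-typed terms, and conversion and type checking are decidable.  If
    $\pi$ is not predicative on data and $m=\infty$, both are undecidable.
  \end{enumerate}
\end{theorem}

For the unrestricted rule, $m=\infty$, this is a complete classification.
\begin{center}
\begin{tabular}{l|l|c|c}
  & & \multicolumn{2}{c}{decidable type checking}\\
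  product rule & normalization & with irrelevance & without\\ \hline
  predicative & strong & yes & yes\\
  predicative on data only & fails & yes & no\\
  any other & fails & no & no
\end{tabular}
\end{center}
The first line answers the third question of Abel and Coquand, whether the
rule is harmless in the predicative case.  The second line answers their
second question, whether decidability survives.  Their first question
concerns an impredicative proof-irrelevant $\Prop$ without Werner's rule.
Part~(2) with $k=m=0$ gives strong normalization for this theory, even after
adding the rule for all types in $\Type_0$, such as numbers, functions on
numbers and their subset types.  Decidability was already known for variants
of the first two questions \cite{Coq23,PT23,PT24}, by methods that leave
proofs unevaluated.  We compare with this work at the end.

\section*{The Type Theories}

We follow Werner's presentation: conversion is untyped, has no $\eta$-laws,
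and recognizes proofs by a tag.  Let $\kind\Prop_i=*$ and
$\kind\Type_i=\diamond$, and let $\kappa$ range over $\{*,\diamond\}$.  We
write $s\le s'$ if the two sorts have the same kind and $\lev s\le\lev s'$.
Terms are given by
\[
\begin{array}{lcl}
  t,u,A,B,\dots & ::= & x \mid s \mid \Pi x{:}A.\,B \mid \lambda x{:}A.\,t \mid t\,u
   \mid \Sigma^\kappa x{:}A.\,B \mid \langle t,u\rangle_C \mid \fst\,t \mid \snd^\kappa t\\
  & \mid & \Nat \mid 0 \mid \suc\,n \mid \rec\,P\,z\,f\,n
   \mid a=_A b \mid \refl_A\,a \mid \Eqrec\,A\,P\,a\,b\,t\,e \mid \varepsilon .
\end{array}
\]
Every variable has a \emph{tag} $\kappa$.  The terms $\lambda x{:}A.\,t$ and
$t\,u$ and $\Eqrec\,A\,P\,a\,b\,t\,e$ have the tag of $t$, the term
$\rec\,P\,z\,f\,n$ has the tag of $z$, and $\snd^\kappa t$ has tag $\kappa$.
The terms $\refl_A\,a$ and $\varepsilon$ have tag $*$, and the remaining
forms have tag $\diamond$.  A \emph{proof} is a term of tag $*$.  We require
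that $z$ and $f$ have the same tag, that the first component of a pair has
tag $\diamond$, and that substitutions respect tags.

Reduction $\red$ is the closure under all term formers of Werner's rule and
\[
\begin{array}{lcll@{\qquad}lcl}
  (\lambda x{:}A.\,t)\,u & \red & t[u/x] & \text{if } \tg u=\tg x
    & \rec\,P\,z\,f\,0 & \red & z\\
  \fst\,\langle t,u\rangle_C & \red & t &
    & \rec\,P\,z\,f\,(\suc\,n) & \red & f\,n\,(\rec\,P\,z\,f\,n)\\
  \snd^\kappa\langle t,u\rangle_C & \red & u & \text{if } \tg u=\kappa .
\end{array}
\]
Conversion $\equiv$ is the least congruence that contains these five rules
and $\Eqrec\,A\,P\,a\,a\,t\,e\equiv t$, and, under proof irrelevance,
$p\equiv q$ for all proofs $p$ and $q$.  Reduction is contained in
conversion.  Both preserve tags and are stable under substitution.

We write $t\redo t'$ for a step \emph{outside of proofs}: the redex is
neither a proof nor part of one.  Under proof irrelevance, $|t|$ is obtained
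from $t$ by replacing each maximal subterm that is a proof by $\varepsilon$.
Without proof irrelevance, $|t|=t$.  In either case $|t|\equiv t$.

\begin{lemma}\label{lem:cr}
  Reduction is confluent.  If $t\equiv u$, then $t\reds t'$ and $u\reds u'$
  with $|t'|=|u'|$.  Under proof irrelevance, these steps can be taken
  outside of proofs.
\end{lemma}
\begin{proof}
  We use parallel reduction $\Rightarrow$ and complete developments
  $t^\bullet$ \cite{Tak95}.  The left-hand sides of the rules are linear and
  do not overlap.  The side conditions are stable under substitution and
  under reduction of the arguments, because $\Rightarrow$ is contained in
  $\equiv$.  Hence the usual inductions show that $\Rightarrow$ is
  substitutive and that $t\Rightarrow t'$ implies $t'\Rightarrow t^\bullet$.
  This gives confluence.  Without proof irrelevance, $\equiv$ is the
  equivalence generated by $\red$, and we are done.

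  With proof irrelevance, $\equiv$ is generated by $\red$ and by the
  replacement of one proof by another.  Replacements and steps within proofs
  leave $|t|$ unchanged.  Since $|t[u/x]|=|t|[|u|/x]$, a step $t\redo t'$
  gives $|t|\red|t'|$, and every step from $|t|$ arises in this way.  So
  $|t|$ and $|u|$ have a common reduct, and the two reductions lift to $t$
  and $u$.
\end{proof}

Call a term \emph{canonical} if it is a sort, a $\Pi$- or $\Sigma$-type, an
abstraction, a pair, $0$ or a successor.  By Lemma~\ref{lem:cr}, convertible
canonical terms of tag $\diamond$ have the same head and convertible
components.  Moreover, a term of tag $\diamond$ that is convertible with a
canonical term reduces to one with the same head.

Subtyping is defined inductively: $A\le B$ holds if $A\equiv B$, or
$A\equiv s\le s'\equiv B$, or $A\equiv\Pi x{:}C.\,A'$ and
$B\equiv\Pi x{:}C.\,B'$ with $A'\le B'$.  It is transitive by
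Lemma~\ref{lem:cr}.  A well-formed context $\Gamma$ may be extended by $x:A$
if $\Gamma\vdash A:s$ and $\tg x=\kind s$.  Variables have their declared
types.  The other typing rules follow, with the ambient well-formed context
omitted.
\begin{gather*}
  s:\Type_{\lev s+1}
  \qquad
  \frac{t:A\quad B:s\quad A\le B}{t:B}
  \qquad
  \frac{A:s_1\quad x{:}A\vdash B:s_2\quad \tg x=\kind s_1}
       {\Pi x{:}A.\,B:\pi(s_1,s_2)}
\\[1ex]
  \frac{\Pi x{:}A.\,B:s\quad x{:}A\vdash t:B}{\lambda x{:}A.\,t:\Pi x{:}A.\,B}
  \qquad
  \frac{t:\Pi x{:}A.\,B\quad u:A\quad \tg u=\tg x}{t\,u:B[u/x]}
\\[1ex]
  \frac{A:\Type_i\quad x{:}A\vdash B:s\quad \lev s=i\quad \tg x=\diamond}
       {\Sigma^{\kind s}x{:}A.\,B:\Type_i}
\\[1ex]
  \frac{C:s\quad t:A\quad u:B[t/x]}{\langle t,u\rangle_C:C}
  \qquad
  \frac{t:C}{\fst\,t:A}
  \qquad
  \frac{t:C}{\snd^\kappa t:B[\fst\,t/x]}
  \qquad (C=\Sigma^\kappa x{:}A.\,B)
\\[1ex]
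  \Nat:\Type_0 \qquad 0:\Nat \qquad \frac{n:\Nat}{\suc\,n:\Nat}
  \qquad
  \frac{A:\Type_i\quad a,b:A}{a=_A b:\Prop_0}
  \qquad
  \frac{A:\Type_i\quad a:A}{\refl_A\,a:a=_A a}
\\[1ex]
  \frac{P:\Nat\to s\quad z:P\,0\quad f:\Pi y{:}\Nat.\,P\,y\to P\,(\suc\,y)\quad n:\Nat}
       {\rec\,P\,z\,f\,n:P\,n}
\\[1ex]
  \frac{A:\Type_i\quad i\le m\quad P:A\to s\quad a,b:A\quad t:P\,a\quad e:a=_A b}
       {\Eqrec\,A\,P\,a\,b\,t\,e:P\,b}
\end{gather*}
Up to presentation, Werner's calculus is contained in the theory with the
usual impredicative product rule, $m=\infty$ and proof irrelevance.  His
$\Prop$ and $\Type(i)$ are our $\Prop_0$ and $\Type_{i+1}$, and his
eliminator takes a proof of Leibniz equality, which implies $a=_A b$.

\section*{A Counterexample from Any Impredicative Product}

Fix an impredicative pair $(s_1,s_2)$ such that $\pi(s_1,s_2)$ has level
$l<m$.  We treat two situations at once.
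\begin{itemize}
\item[(P)] The pair is arbitrary, and $U=\Prop_l$.
\item[(T)] The pair shows that $\pi$ is not predicative on data, and
  $U=\Type_l$.
\end{itemize}
Let $U_0\le U$ be the sort of level $0$.  We assume that the inhabited
members of $U$ are equal:
\[
  h \;:\; \Pi X\,Y{:}U.\;X\to Y\to X=_U Y .
\]
In situation~(P) this is the hypothesis $\mathsf{tautext}$ of \cite{AC20}, a
consequence of propositional extensionality.

\begin{lemma}\label{lem:fix}
  From $O:U_0$ and $o:O$ and $G:O\to O$ one can compute a term $\Omega:O$
  with $\Omega\reds G\;\Omega$.
\end{lemma}
\begin{proof}
  Let $K=\Pi X{:}U.\;X\to O$.  The type $K\to O$ encodes pairs of some $X:U$
  and an element of $X$.  Both $K$ and $K\to O$ have level at most $l+1$.
  We first use the impredicative pair to store $K\to O$ in a type $D$ of
  level $l$.

  If $U$ and $s$ have the same kind, let $C^s=C$, and let $\tbox$ and
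  $\tunbox$ do nothing.  If $U=\Prop_l$ and $s=\Type_i$, let
  $C^s=\Sigma^* y{:}\Nat.\,C$ with $\tbox\,t=\langle 0,t\rangle_{C^s}$ and
  $\tunbox\,t=\snd^* t$.  The remaining combination is not needed.  If
  $\lev s_2>l$, take $z:Z:s_1$, with $Z$ being $\Nat$ or $0=_\Nat 0$, and put
  \[
    D=Z\to(K\to O)^{s_2},\qquad
    \tin\;b=\lambda y{:}Z.\;\tbox\;b,\qquad
    \tout\;d\;f=(\tunbox\,(d\;z))\;f .
  \]
  Otherwise $\lev s_1>l$, and we put
  \[
    D=K^{s_1}\to O^{s_2},\quad\;
    \tin\;b=\lambda y{:}K^{s_1}.\;\tbox\,(b\,(\tunbox\;y)),\quad\;
    \tout\;d\;f=\tunbox\,(d\,(\tbox\;f)).
  \]
  In both cases $D:\pi(s_1,s_2)$, and $\tout\,(\tin\;b)\,f\reds b\,f$ for
  $b:K\to O$ and $f:K$.  As $D$ has level $l$, the type $E=D\to O$ belongs to
  $U$.  For $X:U$ and $x:X$ we can therefore form
  \[
    \cast\;X\;x \;=\;
    \Eqrec\;U\;(\lambda Y{:}U.\,Y)\;X\;E\;x\;(h\;X\;E\;x\;(\lambda d{:}D.\,o))
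    \;:\; E ,
  \]
  and define
  \[
  \begin{array}{lclcl}
    \delta & : & E & \quad & \delta=\lambda d{:}D.\;
        G\,(\tout\;d\;(\lambda X{:}U.\,\lambda x{:}X.\;\cast\;X\;x\;d))\\
    \omega & : & D && \omega=\tin\,(\lambda f{:}K.\;f\;E\;\delta)\\
    \Omega & : & O && \Omega=\delta\;\omega .
  \end{array}
  \]
  Then $\Omega\reds G\,(\cast\;E\;\delta\;\omega)\red G\,(\delta\;\omega)$,
  the last step by Werner's rule.
\end{proof}

We now prove the negative claims of the theorem.  For part~(1) we use
situation~(P) with $l=k$, and for part~(3) situation~(T).  Extend the context
by $Q:U_0$ and $q_0,q_1:Q$ and $g:Q\to Q$.  The type $O=\Nat\to Q$ is
inhabited.

For a Turing machine $M$, let $T_M:\Nat\to\Nat$ send the numeral $j$ to $0$
if $M$ has not halted within $j$ steps, to $1$ if it has halted with output
$0$, and to $2$ otherwise.  This function is primitive recursive, so it is
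definable with $\rec$, effectively in $M$.  Using $\rec$ for case
distinction as well, let $\Omega_M$ be the term that Lemma~\ref{lem:fix}
gives for
\[
  G=\lambda r{:}O.\,\lambda n{:}\Nat.\;\mathsf{case}\;T_M\,n\;\mathsf{of}\;
    \{\,0\mapsto g\,(r\,(\suc\,n));\;1\mapsto q_0;\;\_\mapsto q_1\,\}.
\]
If $M$ halts, $\Omega_M\,0$ reduces to a normal form $g^j\,q_0$ or
$g^j\,q_1$.  If $M$ does not halt, it reduces to $g^j\,(\Omega_M\,j)$ for
every $j$.  By confluence, a normal form would then begin with arbitrarily
many applications of $g$.  Thus $\Omega_M\,0$ has a normal form exactly if
$M$ halts.

Let $t_M$ be $\Omega_M\,0$ with the identity substituted for $g$.  Then
$t_M\equiv q_0$ if $M$ halts with output $0$, and $t_M\equiv q_1$ if it halts
with another output.  No decidable set separates these two sets of machines.
In situation~(T), and also in situation~(P) without proof irrelevance,
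Lemma~\ref{lem:cr} gives $q_0\not\equiv q_1$.  Hence $t_M\equiv q_0$ is
undecidable.  With further variables $F:Q\to\Prop_0$ and $y:F\,q_0$, the
judgement $y:F\,t_M$ holds exactly if $F\,q_0\le F\,t_M$, that is, if
$q_0\equiv t_M$.  So type checking is undecidable too.

\section*{Normalization up to the Threshold}

In this section $\pi$ is predicative on data.  We treat two choices of a
relation $\leadsto$ together:
\begin{center}
  $\leadsto$ is $\red$ and $m\le k$, \qquad or \qquad
  $\leadsto$ is $\redo$ and $m$ is arbitrary.
\end{center}
We show that well-typed terms are strongly normalizing (SN) for $\leadsto$.

The difficulty is that Werner's rule tests a syntactic condition, whereas a
model needs $a$ and $b$ to have the same meaning.  In Girard's method, a
member of an impredicative sort comes with an arbitrary reducibility
candidate, so its syntax does not determine its meaning.  We confine this
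freedom to the sorts $\Prop_i$ with $i\ge k$ and generate all other
universes inductively.

\paragraph{Semantic types.}
A \emph{class} is an equivalence class $[t]$ of raw, possibly open, terms
under $\equiv$.  Term formers and substitution act on classes.  A class is
\emph{inert} if it consists of proofs or contains no canonical term.  By
Lemma~\ref{lem:cr}, the classes of variables, of $\Nat$ and of $a=_A b$ are
inert, and so is that of $\Eqrec\,A\,P\,a\,b\,t\,e$ if $a\not\equiv b$.  If
$c$ is inert, so are $c\,c'$, $\fst\,c$, $\snd^\kappa c$ and
$\rec\,P\,z\,f\,c$.  A term is \emph{simple} if it is not canonical.  When
$\leadsto$ is $\redo$, all proofs count as simple too.

A \emph{value} $a$ is a pair of a class $\bar a$ and a set, its
\emph{content}, which must be $\emptyset$ if $\bar a$ consists of proofs.  A
\emph{semantic type} $\cA$ of kind $\kappa$ is a set of values whose classes
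have tag $\kappa$, together with a relation $t\Vdash a$ (``$t$ realizes
$a$'') and a function $\up$, such that:
\begin{itemize}
\item[(R1)] If $t\Vdash a$, then $t\in\bar a$ and $t$ is SN.
\item[(R2)] If $t\Vdash a$ and $t\leadsto t'$, then $t'\Vdash a$.
\item[(R3)] If $t\in\bar a$ is simple and $t'\Vdash a$ whenever
  $t\leadsto t'$, then $t\Vdash a$.
\item[(R4)] For each inert class $c$ of tag $\kappa$, $\up c$ is a value of
  $\cA$ with class $c$.
\end{itemize}
In particular $x\Vdash\up[x]$ for variables of tag $\kappa$.  We call $\cA$
\emph{thin} if its values are determined by their classes.  Well-founded
induction turns (R3) into the following principle.
\begin{itemize}
\item[(E)] Let $F$ be a term with holes and let $t_1,\dots,t_n$ be SN.
  Suppose that whenever $t_i\leadsto^* t_i'$ for all $i$, the term
  $F[t_1',\dots,t_n']$ is simple and lies in $\bar a$, and each step from it
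  that is not inside some $t_i'$ leads to a realizer of $a$.  Then
  $F[t_1,\dots,t_n]\Vdash a$.
\end{itemize}

A \emph{semantic proposition} is a semantic type of kind $*$.  By (R4) its
values are all $(c,\emptyset)$ with $c$ a class of proofs.  Hence semantic
propositions are thin and form a set.  When $\leadsto$ is $\redo$, (R3)
forces each proof to realize its class.  There is then only one semantic
proposition, and all claims below that some proof is a realizer, or is SN,
hold trivially.

We say that a set of values is \emph{realized by SN} if the realizers of $a$
are the SN members of $\bar a$; this satisfies (R1)--(R3).  Let $\cS$ be the
semantic proposition realized by SN.  Let $\cN$ consist of the values
$(c,\emptyset)$ for $c$ in the least set that contains $[0]$ and the inert
classes of tag $\diamond$ and is closed under $\suc$.  Realized by SN, and
with $\up c=(c,\emptyset)$, it is a thin semantic type.

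For a value $f=(c,\varphi)$, put $f\cdot a=(c\,\bar a,\emptyset)$ if $c$
consists of proofs, and $f\cdot a=(c\,\bar a,\varphi(a))$ otherwise.  For
$p=(c,(\gamma_1,\gamma_2))$, put $\fst\,p=(\fst\,c,\gamma_1)$ and
$\snd^\kappa p=(\snd^\kappa c,\gamma_2)$.  Let $\cA$ be a semantic type and
$(\cB_a)_{a\in\cA}$ a family of semantic types of one kind $\kappa$.
\begin{itemize}
\item $\Pi(\cA,\cB)$ has kind $\kappa$.  For $\kappa=*$ its values are those
  of any semantic proposition.  For $\kappa=\diamond$ they are the
  $f=(c,\varphi)$ such that $\varphi$ is a function with domain $\cA$ and
  $f\cdot a\in\cB_a$ for all $a$.  A term $t\in\bar f$ realizes $f$ if
  $t\,u\Vdash f\cdot a$ whenever $u\Vdash a$.  The value $\up c$ is
  determined by $\up c\cdot a=\up(c\,\bar a)$ in $\cB_a$.
\item $\Sigma(\cA,\cB)$, for $\cA$ of kind $\diamond$, has kind $\diamond$.
  Its values are the $p$ with $\fst\,p\in\cA$ and
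  $\snd^\kappa p\in\cB_{\fst\,p}$.  A term $t\in\bar p$ realizes $p$ if
  $\fst\,t\Vdash\fst\,p$ and $\snd^\kappa t\Vdash\snd^\kappa p$.  The value
  $\up c$ has the projections $\up(\fst\,c)$ and $\up(\snd^\kappa c)$.
\end{itemize}

\begin{lemma}\label{lem:pisigma}
  These are semantic types.  If all $\cB_a$ are thin, so is $\Pi(\cA,\cB)$.
  If $\cA$ is thin as well, so is $\Sigma(\cA,\cB)$.
\end{lemma}
\begin{proof}
  For (R1), a realizer $t$ is SN because $t\,x$, respectively $\fst\,t$, is.
  Conditions (R2) and (R4) are inherited from the components.  For (R3), let
  $t$ be simple.  Then no step applies at the root of $t\,u$, $\fst\,t$ or
  $\snd^\kappa t$.  We conclude by (E) with a hole for $u$, respectively by
  (R3) for the components.  For thinness, two functions with the same class
  have, at each $a$, results with the same class.  These results are equal,
  and hence so are the contents.  For pairs we argue likewise, first
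  component first.
\end{proof}

\paragraph{Universes.}
For each sort $s$ we define a semantic type $\cU_s$ of kind $\diamond$,
realized by SN, whose contents are semantic types of the kind of $s$.  By
recursion on $i$, the values of $\cU_{\Type_i}$ and $\cU_{\Prop_i}$ are
generated together by the following clauses.
\begin{itemize}
\item[(U1)] For inert $c$ of tag $\diamond$, we have
  $(c,\cN)\in\cU_{\Type_i}$ and $(c,\cS)\in\cU_{\Prop_i}$.  These are the
  values $\up c$.
\item[(U2)] If $\lev s<i$, then $([s],\cU_s)\in\cU_{\Type_i}$.
\item[(U3)] Let $s_1,s_2$ have level $i$ and $\tg x=\kind s_1$.  Suppose
  $([A],\cA)\in\cU_{s_1}$, and $(B[\bar a/x],\cB_a)\in\cU_{s_2}$ for all
  $a\in\cA$.  Then $([\Pi x{:}A.\,B],\Pi(\cA,\cB))\in\cU_{s_2}$.  If
  $s_1=\Type_i$, also
  $([\Sigma^{\kind s_2}x{:}A.\,B],\Sigma(\cA,\cB))\in\cU_{\Type_i}$.
\item[(U4)] If $i\ge k$, then $(c,\cP)\in\cU_{\Prop_i}$ for every class $c$
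  of tag $\diamond$ and every semantic proposition~$\cP$.
\end{itemize}
The clauses are iterated through the ordinals.  The next lemma, proved along
with the recursion on $i$, shows that the result is a set.  No large
cardinals are needed.

\begin{lemma}\label{lem:univ}
  Each $\cU_s$ is a set, and $\cU_s\subseteq\cU_{s'}$ for $s\le s'$.  If
  $(c,\cA)\in\cU_{\Type_i}$ and $i\le m$, then $\cA$ is thin.
\end{lemma}
\begin{proof}
  Let $(c,\cA)$ and $(c,\cA')$ belong to $\cU_s$.  We claim:
  \begin{itemize}
  \item[(i)] $\cA$ and $\cA'$ have the same values;
  \item[(ii)] $\cA=\cA'$ if $\lev s<k$ or $\leadsto$ is $\redo$.
  \end{itemize}
  We use induction on the generation of $(c,\cA)$.  For $s=\Prop_i$,
  claim~(i) is trivial, and so is~(ii) when $\leadsto$ is $\redo$.  In all
  other cases, (U4) does not apply to $s$.  By Lemma~\ref{lem:cr}, both pairs
  then come from the same clause, and (U1) and (U2) are immediate.  In (U3),
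  $c$ and $s$ determine the head, the sorts $s_1$ and $s_2$, and the classes
  $[A]$ and $B[\bar a/x]$.  We apply the induction hypothesis to the domain
  and then, for each of its values, to the codomain.  This gives~(ii).  It
  also gives~(i), since the values of a product or sum depend only on the
  values of its components.

  There are countably many classes $c$.  By~(i) each determines at most one
  set of values, and the semantic types with given values form a set.  So
  $\cU_s$ is a set.  The inclusions follow by induction on the generation.

  Finally let $i\le m$.  For $\lev s<i$, claim~(ii) applies and says that
  $\cU_s$ is thin.  As $\cN$ and all semantic propositions are thin, the
  last assertion follows by induction from Lemma~\ref{lem:pisigma}.
\end{proof}

\paragraph{Interpretation.}
A \emph{valuation} $\rho$ maps variables to values of the same tag.  Let
$t\rho$ be the class obtained by substituting their classes into $t$.  We
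define a partial content $\sem t\rho$ by recursion on the raw term $t$, and
write $t^\rho$ for the value $(t\rho,\sem t\rho)$.  For a proof $t$ we always
put $\sem t\rho=\emptyset$.  For terms of tag $\diamond$, we put
$x^\rho=\rho(x)$ and
\[
\begin{array}{l@{\qquad}l}
  \sem s\rho=\cU_s &
  \sem{\Pi x{:}A.\,B}\rho=\Pi(\sem A\rho,\;a\mapsto\sem B\rho[x\mapsto a])\\
  \sem\Nat\rho=\cN &
  \sem{\Sigma^\kappa x{:}A.\,B}\rho=\Sigma(\sem A\rho,\;a\mapsto\sem B\rho[x\mapsto a])\\
  \sem{a=_A b}\rho=\cS &
  \sem{\lambda x{:}A.\,t}\rho=(a\in\sem A\rho)\mapsto\sem t\rho[x\mapsto a]\\
  \sem 0\rho=\emptyset &
  \sem{\langle t,u\rangle_C}\rho=(\sem t\rho,\sem u\rho)\\
  \sem{\suc\,n}\rho=\sem n\rho &
  (t\,u)^\rho=t^\rho\cdot u^\rho,\quad
  (\fst\,t)^\rho=\fst\,t^\rho,\quad
  (\snd^\diamond t)^\rho=\snd^\diamond t^\rho .
\end{array}
\]
The value of $\rec\,P\,z\,f\,n$ is $v_c$ if $n^\rho=(c,\emptyset)\in\cN$,
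where
\[
  v_{[0]}=z^\rho,\qquad
  v_{\suc\,c}=f^\rho\cdot(c,\emptyset)\cdot v_c,\qquad
  v_c=\up(\rec\;P\rho\;z\rho\;f\rho\;c)\ \text{ for inert } c,
\]
with $\up$ taken in $\sem P\rho\,(c,\emptyset)$.  The three cases are
disjoint, and $v_c$ always has class $\rec\;P\rho\;z\rho\;f\rho\;c$.  For
$w=\Eqrec\,A\,P\,a\,b\,t\,e$ we put
\[
  w^\rho=
  \begin{cases}
    t^\rho & \text{if } a\rho=b\rho,\\
    \up(w\rho) \text{ in } \sem P\rho\,(b^\rho) & \text{otherwise.}
  \end{cases}
\]
Each clause is defined only if its right-hand side makes sense.  In
particular, functions must be applied within their domain, the domain of a
binder for $x$ must denote a semantic type of kind $\tg x$, and the family
under $\Sigma^\kappa$ must have kind $\kappa$.

Write $\cA\sqsubseteq\cB$ if the two have the same kind and each value of
$\cA$ is a value of $\cB$ with the same realizers.

\begin{lemma}\label{lem:inv}\leavevmode
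  \begin{enumerate}
  \item If $u^\rho$ is defined, then $\sem{t[u/x]}\rho$ and
    $\sem t\rho[x\mapsto u^\rho]$ are equal or both undefined.
  \item If $\sem t\rho$ is defined and $t\red t'$, then $\sem{t'}\rho$ is
    defined and equal to it.
  \item If $t\equiv u$ and both contents are defined, they are equal.
  \item If $A\le B$ and both contents are semantic types, then
    $\sem A\rho\sqsubseteq\sem B\rho$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Item~(1) is an induction on $t$.

  Item~(2) is trivial for proofs.  Each clause depends only on the classes
  and contents of the immediate subterms, so by induction it suffices to
  consider steps at the root.  If $\sem{(\lambda x{:}A.\,t)\,u}\rho$ is
  defined, it is $\sem t\rho[x\mapsto u^\rho]$, and (1) applies.  The rules
  for projections and $\rec$ hold by definition; note that
  $(\suc\,n)^\rho\in\cN$ implies $n^\rho\in\cN$.  Werner's rule holds because
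  $a\equiv b$ implies $a\rho=b\rho$.

  Passing from $t$ to $|t|$ changes neither classes nor contents.  So (3)
  follows from (2) and Lemma~\ref{lem:cr}.

  Item~(4) is an induction on the height of the derivation of $A\le B$.  The
  first two clauses follow from (3) and Lemma~\ref{lem:univ}.  In the third,
  $A\reds\Pi x{:}C_1.\,A_1$ and $B\reds\Pi x{:}C_2.\,B_1$, where
  $C_1\equiv C_2$ and $A_1\le B_1$ has a lower derivation.  By (2) these
  products denote $\sem A\rho$ and $\sem B\rho$.  Their domains agree by (3),
  and $\Pi(\cA,\cB)$ is monotone in $\cB$ for $\sqsubseteq$.
\end{proof}

\paragraph{Soundness.}
Write $\rho\models\Gamma$ if, for each $x:A$ in $\Gamma$, the content
$\sem A\rho$ is a semantic type that contains $\rho(x)$.  For a substitution
$\sigma$, write $\sigma\Vdash\rho$ if each $\sigma(x)$ realizes $\rho(x)$ in
that type.  Then $t\sigma\in t\rho$.

\begin{lemma}\label{lem:sound}
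  Let $\Gamma\vdash t:A$ and $\rho\models\Gamma$.  Then $\sem A\rho$ is a
  semantic type, $t^\rho$ is one of its values, and $t\sigma\Vdash t^\rho$
  for all $\sigma\Vdash\rho$.
\end{lemma}
\begin{proof}
  By induction on the derivation.  Under a binder we choose $x$ fresh.
  Extending $\rho$ by $\up[x]$ and $\sigma$ by $x$, the induction hypothesis
  shows that the body is SN after substitution by $\sigma$.

  The rules for variables, sorts, $\Nat$, $0$, $\suc$, $=$ and $\refl$ are
  immediate from the definitions.  Subtyping is Lemma~\ref{lem:inv}(4).
  Application and the projections follow from the definitions of $\Pi$ and
  $\Sigma$ and Lemma~\ref{lem:inv}(1).

  \emph{Formation of $\Pi$ and $\Sigma$.}  The term is SN because its
  components are, so it suffices to place its value in the right universe.
  For $\Sigma$, and for $\Pi$ at a pair that is not impredicative, we use
  (U3) and the inclusions of Lemma~\ref{lem:univ}.  Let $(s_1,s_2)$ be
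  impredicative, so that $\pi(s_1,s_2)$ has level $l\ge k$.  If it is
  $\Prop_l$, we use (U4).  If it is $\Type_l$, predicativity on data gives
  $s_2\le\Type_l$ and $s_1=\Prop_i$ with $i>l$.  Then
  $\cU_{s_1}=\cU_{\Prop_l}$ by (U4), and (U3) applies at level $l$.

  \emph{Abstraction.}  By the first premise, $\sem{\Pi x{:}A.\,B}\rho$ is
  defined.  By the second, so is $f=(\lambda x{:}A.\,t)^\rho$, and
  $f\cdot a=t^{\rho[x\mapsto a]}\in\sem B\rho[x\mapsto a]$ for all
  $a\in\sem A\rho$.  Given $u\Vdash a$, apply (E) to
  $(\lambda x{:}A\sigma.\,t\sigma)\,u$ with holes for $A\sigma$, $t\sigma$
  and $u$.  A step at the root yields $t'[u'/x]$, where
  $t\sigma\leadsto^*t'$ and $u'\Vdash a$.  This is a reduct of
  $t\sigma[u'/x]$, which realizes $f\cdot a$ by the induction hypothesis.  We
  conclude by (R2).

  \emph{Pairs.}  The projections of $\langle t,u\rangle_C^\rho$ are $t^\rho$
  and $u^\rho$, which lie in the required types by Lemma~\ref{lem:inv}(1).
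  Apply (E) to the two projections of $\langle t,u\rangle_C\sigma$.  A step
  at the root yields a reduct of $t\sigma$ or $u\sigma$, hence a realizer.

  \emph{Recursion.}  For $(c,\emptyset)\in\cN$, the content
  $\cP_c=\sem P\rho\,(c,\emptyset)$ is a semantic type of the kind of $s$.
  We have $z^\rho\in\cP_{[0]}$, and $f^\rho\cdot(c,\emptyset)$ maps $\cP_c$
  to $\cP_{\suc\,c}$.  So $v_c\in\cP_c$ by induction on $c$.  The value of
  $\rec\,P\,z\,f\,n$ is $v_{n\rho}$, also when this term is a proof.  By a
  second induction on $c$, the term $\rec\,P'\,z'\,f'\,n'$ realizes $v_c$ for
  all realizers $P',z',f',n'$ of $P^\rho,z^\rho,f^\rho,(c,\emptyset)$.
  Indeed, by (E) and (R2) it suffices to consider steps at the root.  If
  $n'=0$, then $c=[0]$ and $z'\Vdash v_c$.  If $n'=\suc\,n''$, then
  $c=\suc\,c'$ with $n''\Vdash(c',\emptyset)$, and
  $f'\,n''\,(\rec\,P'\,z'\,f'\,n'')$ realizes $v_c$ by the hypothesis for
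  $c'$.

  \emph{Elimination of equality.}  Let $w=\Eqrec\,A\,P\,a\,b\,t\,e$.  All six
  arguments of $w\sigma$ are SN, and $\sem{P\,a}\rho$ and $\sem{P\,b}\rho$
  are semantic types of the same kind.  If $a\rho\ne b\rho$, then $w\rho$ is
  inert and $w^\rho=\up(w\rho)\in\sem{P\,b}\rho$.  No reduction of the
  arguments enables a step at the root, so (E) gives $w\sigma\Vdash w^\rho$.

  Now let $a\rho=b\rho$.  We have $A^\rho\in\cU_{\Type_i}$ with $i\le m$, so
  $\sem A\rho$ is thin by Lemma~\ref{lem:univ}.  Therefore $a^\rho=b^\rho$,
  and
  \[
    w^\rho=t^\rho\in\sem{P\,a}\rho=\sem{P\,b}\rho .
  \]
  A step at the root yields a reduct of $t\sigma$, which realizes this value.
  Again (E) applies.
\end{proof}

For a well-formed context $\Gamma$, define $\rho$ from left to right by
$\rho(x)=\up[x]$ in the type of $x$.  By Lemma~\ref{lem:sound} this is
possible, $\rho\models\Gamma$, and the identity substitution realizes $\rho$.
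So every term typed in $\Gamma$ is a realizer, and is SN by (R1).  This
proves the normalization claims in parts~(2) and~(3) of the theorem.  It also
shows that $\tg t=\kind s$ whenever $\Gamma\vdash t:A$ and
$\Gamma\vdash A:s$.

\section*{Decidability of Conversion and Type Checking}

It remains to derive the decidability claims in parts~(2) and~(3).  Let
$\leadsto$ be $\redo$ under proof irrelevance and $\red$ otherwise.  In each
case concerned, well-typed terms are SN for $\leadsto$.

By Lemma~\ref{lem:cr}, two $\leadsto$-normal terms $a$ and $b$ are
convertible exactly if $|a|=|b|$.  We can thus find an innermost redex
effectively: we search the subterms first, and test the side condition of
Werner's rule only once its endpoints are normal.  Iterating, we compute a
normal form of any well-typed term.  Comparing normal forms decides $\equiv$,
and also $\le$.

The rest is the usual passage to type checking
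\cite[Section~3]{Wer08}, \cite{Luo94}.  Well-typed terms have the correct
tags, and $\Pi$ and $\Sigma$ are injective by Lemma~\ref{lem:cr}.  The
standard inductions therefore give substitution, inversion, well-formedness
of the type in a judgement, and subject reduction.  Werner's rule preserves
types since $a\equiv b$ implies $P\,a\equiv P\,b$.

A least type for $\le$ is now computed by recursion on the term.  We infer
least types for the subterms.  Where the typing rule asks for a sort, a
product or a sum, we normalize to expose it.  We check the other premises
with $\le$ and return the type in the conclusion.  For $\Pi$-types this is
$\pi$ of the least sorts, which is least because $\pi$ is monotone; for
$\Sigma$-types we take the larger of the two levels.  Only well-typed terms
are normalized, so the procedure terminates.  Finally, $t:A$ holds exactly if
$A$ has a sort and lies above the least type of $t$.  This completes the
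proof of the theorem.

\section*{Related Work and Conclusions}

The counterexamples of Abel and Coquand \cite{AC20} descend from Girard's
operator $J$ \cite{Gir71}.  Harper and Mitchell \cite{HM99} studied variants
of $J$ and already remarked that predicative polymorphic calculi tolerate
such operators.  In Lemma~\ref{lem:fix}, the type $D$ plays the role of a
type of dynamically typed values, from which fixed points are known to be
definable \cite{ACPP91}.  The step from recursion to undecidable type
checking goes back to Meyer and Reinhold \cite{MR86}.  Our argument for
conversion needs only $q_0\not\equiv q_1$.  It therefore still applies if
equality is moved to a separate strict universe \cite{GCST19} and keeps
Werner's rule, while the impredicative $\Prop$ stays proof-relevant.

On the positive side, Abel \cite{Abe09} gave a normalization algorithm for
the Logical Framework with proof-irrelevant equality.  Coquand \cite{Coq23}
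proved normalization and decidability for an impredicative proof-irrelevant
universe without casts; his normal forms replace proofs by a constant.  Pujet
and Tabareau \cite{PT23} proved decidability for an impredicative
observational type theory, and later accommodated casts that compute between
convertible types \cite{PT24}.  The idea behind the positive half of
part~(3), never to evaluate proofs, was suggested in \cite{AC20} and carried
out in their work.  We transfer it to Werner's rule and show exactly how far
it reaches.  Part~(2) is of a different nature, since it covers reduction
inside proofs, where the counterexamples of \cite{AC20} diverge.  We know of
no earlier proof of it, either for a predicative hierarchy or for small types
next to an impredicative $\Prop$.

Our model combines known tools: Girard's candidates, the $\Lambda$-sets of
Altenkirch \cite{Alt93} and Melli\`es and Werner \cite{MW98}, inductively
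generated universes \cite{All87}, and values glued over conversion classes
\cite{Coq19}.  Werner himself proposed $\Lambda$-sets as a route to his
normalization conjecture.  Lemma~\ref{lem:univ} identifies the types at which
this route is open.

Unlike \cite{Coq23,PT23}, we have not treated typed conversion with
$\eta$-laws, and our only recursive data type is $\Nat$.  In particular, the
theorem does not cover all of Lean, where accessibility is an independent
source of undecidability \cite{Car19}.  We leave the following questions
open.
\begin{enumerate}
\item Does part~(2) extend to typed conversion with $\eta$ for functions and
  pairs?  Lemma~\ref{lem:cr} would need a replacement, perhaps by the
  domain-theoretic method of \cite{CCF26}.
\item Which theories normalize when $m\le k$ but $\pi$ is not predicative on
  data?  Here divergence need not involve equality at all, because of
  Girard's paradox.
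\end{enumerate}

\begin{thebibliography}{ACPP91}

\bibitem[Abe09]{Abe09}
Andreas Abel.
\newblock Extensional normalization in the logical framework with proof
  irrelevant equality.
\newblock In {\em Workshop on Normalization by Evaluation}, 2009.

\bibitem[AC20]{AC20}
Andreas Abel and Thierry Coquand.
\newblock Failure of normalization in impredicative type theory with
  proof-irrelevant propositional equality.
\newblock {\em Logical Methods in Computer Science}, 16(2):14:1--14:5, 2020.

\bibitem[ACPP91]{ACPP91}
Mart\'{\i}n Abadi, Luca Cardelli, Benjamin Pierce, and Gordon Plotkin.
\newblock Dynamic typing in a statically typed language.
\newblock {\em ACM Transactions on Programming Languages and Systems},
  13(2):237--268, 1991.

\bibitem[All87]{All87}
Stuart Allen.
\newblock {\em A Non-Type-Theoretic Semantics for Type-Theoretic Language}.
\newblock PhD thesis, Cornell University, 1987.

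\bibitem[Alt93]{Alt93}
Thorsten Altenkirch.
\newblock {\em Constructions, Inductive Types and Strong Normalization}.
\newblock PhD thesis, University of Edinburgh, 1993.

\bibitem[Car19]{Car19}
Mario Carneiro.
\newblock The type theory of {Lean}.
\newblock Master's thesis, Carnegie Mellon University, 2019.

\bibitem[CCF$^+$26]{CCF26}
Mario Carneiro, Thierry Coquand, Adrien Frabetti Mathieu, Meven
  Lennon-Bertrand, Paul-Andr\'e Melli\`es, and Stephanie Weirich.
\newblock Definitional inversion, without normalisation.
\newblock arXiv:2607.13662, 2026.

\bibitem[Coq19]{Coq19}
Thierry Coquand.
\newblock Canonicity and normalization for dependent type theory.
\newblock {\em Theoretical Computer Science}, 777:184--191, 2019.

\bibitem[Coq23]{Coq23}
Thierry Coquand.
\newblock Reduction free normalization for a proof-irrelevant type of
  propositions.
\newblock {\em Logical Methods in Computer Science}, 19(3):5:1--5:11, 2023.

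\bibitem[GCST19]{GCST19}
Ga\"etan Gilbert, Jesper Cockx, Matthieu Sozeau, and Nicolas Tabareau.
\newblock Definitional proof-irrelevance without {K}.
\newblock {\em Proceedings of the ACM on Programming Languages},
  3(POPL):3:1--3:28, 2019.

\bibitem[Gir71]{Gir71}
Jean-Yves Girard.
\newblock Une extension de l'interpr\'etation de {G}\"odel \`a l'analyse, et
  son application \`a l'\'elimination des coupures dans l'analyse et la
  th\'eorie des types.
\newblock In {\em Proceedings of the Second Scandinavian Logic Symposium},
  pages 63--92. North-Holland, 1971.

\bibitem[HM99]{HM99}
Robert Harper and John~C. Mitchell.
\newblock Parametricity and variants of {Girard}'s \emph{J} operator.
\newblock {\em Information Processing Letters}, 70(1):1--5, 1999.

\bibitem[Luo94]{Luo94}
Zhaohui Luo.
\newblock {\em Computation and Reasoning: A Type Theory for Computer Science}.
\newblock Oxford University Press, 1994.

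\bibitem[MR86]{MR86}
Albert~R. Meyer and Mark~B. Reinhold.
\newblock ``Type'' is not a type.
\newblock In {\em Principles of Programming Languages (POPL)}. ACM, 1986.

\bibitem[MW98]{MW98}
Paul-Andr\'e Melli\`es and Benjamin Werner.
\newblock A generic normalisation proof for pure type systems.
\newblock In {\em Types for Proofs and Programs (TYPES'96)}, volume 1512 of
  {\em Lecture Notes in Computer Science}. Springer, 1998.

\bibitem[PT23]{PT23}
Lo\"{\i}c Pujet and Nicolas Tabareau.
\newblock Impredicative observational equality.
\newblock {\em Proceedings of the ACM on Programming Languages}, 7(POPL), 2023.

\bibitem[PT24]{PT24}
Lo\"{\i}c Pujet and Nicolas Tabareau.
\newblock Observational equality meets {CIC}.
\newblock In {\em European Symposium on Programming (ESOP)}. Springer, 2024.

\bibitem[Tak95]{Tak95}
Masako Takahashi.
\newblock Parallel reductions in $\lambda$-calculus.
\newblock {\em Information and Computation}, 118(1):120--127, 1995.

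\bibitem[Wer08]{Wer08}
Benjamin Werner.
\newblock On the strength of proof-irrelevant type theories.
\newblock {\em Logical Methods in Computer Science}, 4(3), 2008.

\end{thebibliography}

\end{document}
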